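\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{maintheorem*}{Main Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{conjecture}[equation]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\mm}{\mathfrak{m}}

\title[Divisorial canonicity of quartics and quintics]{Divisorial canonicity of quartic threefolds and quintic fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
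We prove Pukhlikov's conjecture that a general quartic threefold and a general quintic fourfold are divisorially canonical. We also determine exactly which smooth quartic threefolds have this property.
\end{abstract}

\maketitle

We work over the field of complex numbers.

\section{Introduction}

The theorem of Iskovskikh and Manin on smooth quartic threefolds (\cite{IM71}) rests on the fact that a mobile linear system on such a threefold cannot be very singular. To study direct products of Fano varieties, Pukhlikov asked for the same bound on the singularities of every single divisor.

\begin{definition}[\cite{Pu05}]
Let $X$ be a smooth Fano variety of dimension at least $3$ with $\mathrm{Pic}(X)=\mathbb{Z}K_X$. It is called \emph{divisorially canonical} if the pair $(X,\frac{1}{k}D)$ is canonical for every $k\geq 1$ and every $D\in|-kK_X|$.
\end{definition}

This condition has strong consequences for birational geometry.

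\begin{theorem}[{\cite[Theorem~1 and Corollary~1]{Pu05}}]\label{theorem:product}
A direct product $W$ of divisorially canonical Fano varieties is birationally superrigid. Every structure of a rationally connected fiber space on $W$ is birationally the projection onto a product of some of the factors, and $\mathrm{Bir}(W)=\mathrm{Aut}(W)$.
\end{theorem}

It is much harder to verify than its mobile counterpart, because a single divisor has no effective self-intersection to work with. The basic examples were found by means of hypertangent divisors.

\begin{theorem}[{\cite[Theorem~2]{Pu05}}]\label{theorem:Pukhlikov}
For $M\geq 6$, a general hypersurface of degree $M$ in $\PP^M$ is divisorially canonical.
\end{theorem}

The two remaining degrees are the cases singled out in \cite[Conjecture~2]{Pu05}.

\begin{conjecture}[Pukhlikov]\label{conjecture}
A general quartic in $\PP^4$ and a general quintic in $\PP^5$ are divisorially canonical.
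\end{conjecture}

Divisorial canonicity has since been established for many families of complete intersections and covers of higher dimension (see \cite{EP16} and the list in \cite{Pu21}). The closest result to Conjecture~\ref{conjecture} that we know of concerns the weaker property of log canonicity. Let $\alpha(X)$ (resp.\ $\mathrm{ct}(X)$) be the supremum of the numbers $c$ such that $(X,c\Delta)$ is log canonical (resp.\ canonical) for every effective $\QQ$-divisor $\Delta\sim_{\QQ}-K_X$. Conjecture~\ref{conjecture} predicts that $\mathrm{ct}(X)=\alpha(X)=1$.

\begin{theorem}[\cite{CPW14}]\label{theorem:CPW}
Let $X$ be a general hypersurface of degree $M$ in $\PP^M$.
\begin{itemize}
\item If $M=4$, then $\alpha(X)\geq\frac{7}{9}$.
\item If $M=5$, then $\alpha(X)\geq\frac{5}{6}$.
\end{itemize}
\end{theorem}

This article proves Conjecture~\ref{conjecture}. For quartic threefolds no generality assumption is needed, and we obtain a complete answer.

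\begin{maintheorem*}\leavevmode
\begin{itemize}
\item Let $X$ be any smooth quartic threefold and let $D\in|-kK_X|$ be a prime divisor with $k\geq 2$. Then $(X,\frac{1}{k}D)$ is canonical.
\item A smooth quartic threefold is divisorially canonical if and only if all its hyperplane sections have at worst Du Val singularities. This holds outside a subset of codimension at least $2$ in the space of smooth quartics.
\item A general quintic fourfold is divisorially canonical.
\end{itemize}
\end{maintheorem*}

The generality required of the quintic is explicit (Definition~\ref{definition:regular}). We make no claim about the other smooth quintics. Together with Theorems~\ref{theorem:product} and~\ref{theorem:Pukhlikov}, the Main Theorem gives the following.

\begin{corollary}
For every $M\geq 4$, a general hypersurface $X$ of degree $M$ in $\PP^M$ is divisorially canonical, so that $\mathrm{ct}(X)=\alpha(X)=1$. Every direct product of such hypersurfaces is birationally superrigid.
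\end{corollary}

The canonical and the log canonical threshold of a hyperplane section are at most $1$. The first statement of the Main Theorem therefore also has the following consequence.

\begin{corollary}
For every smooth quartic threefold $X$, both $\mathrm{ct}(X)$ and $\alpha(X)$ are computed by hyperplane sections.
\end{corollary}

Let us describe the method. From a non-canonical pair $(X,\frac1kD)$ we produce a reduced curve on a smooth surface section of $X$, together with local coordinates in which its Newton polygon lies far from the origin. For $k\geq 4$, the number of lattice points under the polygon exceeds the arithmetic genus of the curve, which is impossible. The degrees $k=2,3$ are excluded separately. On a quartic, the coordinates come from Kawakita's classification of divisorial contractions to a smooth point (\cite{Ka01}), and the main work is to show that the polygon has a very unbalanced edge. On a quintic, we choose the surface section so that the extra dimension pushes the polygon further out.

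Several ingredients are taken from earlier work. Inversion of adjunction and hypertangent divisors are used as in \cite{Pu05}. The restriction to a pencil of hyperplane sections through a plane quartic was used in \cite{CPW14}. Colengths of multiplier ideals were compared with numbers of sections in Zhuang's work on superrigidity (\cite{Zh20}).

\section{Preliminaries}

A pair is called canonical if all exceptional divisors over it have non-negative discrepancy. For a divisorial valuation $v$ on a smooth variety, $A(v)$ denotes its log discrepancy. By inversion of adjunction we mean \cite[Theorem~5.50]{KM98}. For multiplier ideals and their vanishing theorems we refer to \cite[Chapter~9]{La04}.

Let $z_1,\ldots,z_n$ be local coordinates at a smooth point $p$ and let $a_1,\ldots,a_n$ be positive rational numbers. For a power series $f$, we denote by $w_{(a_1,\ldots,a_n)}(f)$ the least value of $\sum a_ie_i$ over the monomials $\prod z_i^{e_i}$ of $f$. This extends linearly to $\QQ$-divisors. We use the following elementary facts freely.
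\begin{itemize}
\item If $a_i\geq cb_i$ for all $i$, then $w_{(a_1,\ldots,a_n)}(f)\geq c\,w_{(b_1,\ldots,b_n)}(f)$.
\item The weighted order does not drop if $z_i$ is replaced by a series in the other variables of weighted order at least $a_i$.
\item If $B$ and $B'$ are effective $\QQ$-divisors without common components on a smooth surface germ, then
\begin{equation}\label{equation:intersection}
(B\cdot B')_p\geq\frac{1}{t}\,w_{(1,t)}(B)\,w_{(1,t)}(B').
\end{equation}
\end{itemize}
For $t=\frac{b}{a}$, the last inequality follows from the case $t=1$ by the substitution $(z_1,z_2)\mapsto(z_1^a,z_2^b)$.

Let $X$ be a smooth hypersurface of dimension at least $3$ and degree at least $2$, with hyperplane class $H$. Every effective divisor on $X$ is cut out by a form, and every hyperplane section is normal with isolated singularities. An effective $\QQ$-divisor $\QQ$-linearly equivalent to $H$ is a convex combination of divisors $\frac1kD$ with $D\in|kH|$ prime. Hence it suffices to test divisorial canonicity on prime divisors.

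\begin{lemma}\label{lemma:hyperplane}
For a hyperplane section $T$ of $X$, the pair $(X,T)$ is canonical if and only if $T$ has canonical singularities.
\end{lemma}
\begin{proof}
All the discrepancies involved are integers. Thus $(X,T)$ is canonical exactly when it is plt, and $T$ is canonical exactly when it is klt. Now apply inversion of adjunction.
\end{proof}

\begin{lemma}\label{lemma:curves}
Let $D\in|kH|$. Then $\mult_CD\leq k$ for every curve $C\subset X$. In particular, $(X,\frac1kD)$ is canonical outside a finite set.
\end{lemma}
\begin{proof}
The inequality is \cite[Proposition~5]{Pu02}. A pair is canonical at a smooth point at which the boundary has multiplicity at most $1$.
\end{proof}

\begin{proposition}\label{proposition:Kawakita}
Let $\Delta$ be an effective $\QQ$-divisor with coefficients less than $1$ on a smooth threefold $U$. Suppose that $(U,\Delta)$ is canonical outside a point $p$ but not at $p$. Then there are local coordinates $x,y,z$ at $p$ and integers $1\leq a\leq b$ such that
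\[w_{(1,a,b)}(\Delta)>a+b.\]
\end{proposition}
\begin{proof}
This is a standard consequence of Kawakita's theorem (cf.\ \cite[Section~2]{St11}). Let $c<1$ be the canonical threshold of $\Delta$. The pair $(U,c\Delta)$ is klt. Its exceptional divisors of discrepancy $0$ form a non-empty finite set, and they all lie over $p$. Let $Z\to U$ be a $\QQ$-factorial terminal model extracting exactly these divisors. The $K_Z$-minimal model program over $U$ ends with $U$, and its last step is a divisorial contraction of one of them to $p$. By \cite[Theorem~1.2]{Ka01}, this contraction is a weighted blow-up with weights $(1,a,b)$ in suitable coordinates. Hence $c\,w_{(1,a,b)}(\Delta)=a+b$.
\end{proof}

The next lemma is a form of the classical bound for the singularities of a curve in terms of its arithmetic genus.

\begin{lemma}\label{lemma:count}
Let $S\subset\PP^3$ be a smooth surface of degree $d$ and let $C\in|\OO_S(k)|$ be a reduced curve. Suppose that $w_{(1,t)}(C)>N$ in some local coordinates $y,z$ at a point $p$. Then
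\[\#\left\{(i,j)\in\mathbb{Z}_{>0}^2\ \middle|\ i+tj\leq N\right\}\leq 1+\frac{dk(k+d-4)}{2}.\]
\end{lemma}
\begin{proof}
Choose a rational number $0<c<1$ with $c\,w_{(1,t)}(C)>N$ and put $\JJ=\JJ(S,cC)$. This ideal contains $\OO_S(-C)$, and it has finite colength because $C$ is reduced. Every $g\in\JJ_p$ satisfies $w_{(1,t)}(g)+1+t>N$. Therefore the monomials $y^{i-1}z^{j-1}$ with $i+tj\leq N$ are linearly independent modulo $\JJ_p$.

By Nadel vanishing, $\mathrm{H}^0(S,K_S+C)$ surjects onto $\OO_S(K_S+C)\otimes\OO_S/\JJ$. The subspace $\mathrm{H}^0(S,K_S)$ of sections vanishing on $C$ maps to zero. So the colength of $\JJ$ is at most
\[h^0(S,K_S+C)-h^0(S,K_S)=1+\tfrac12C\cdot(K_S+C).\qedhere\]
\end{proof}

\section{Quartic threefolds}

This section proves the first two statements of the Main Theorem.

\begin{theorem}\label{theorem:quartic}
Let $X$ be a smooth quartic threefold and let $D\in|kH|$ be a prime divisor with $k\geq 2$. Then $(X,\frac1kD)$ is canonical.
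\end{theorem}

\begin{proof}
Put $\Delta=\frac1kD$ and suppose that $(X,\Delta)$ is not canonical. By Lemma~\ref{lemma:curves} and Proposition~\ref{proposition:Kawakita}, there are a point $p$, local coordinates $x,y,z$ at $p$ and integers $1\leq a\leq b$ with
\begin{equation}\label{equation:Kawakita}
w_{(1,a,b)}(\Delta)>a+b.
\end{equation}
Set $t=\frac ba$. Comparing the weights $(1,1,t)$ and $\frac1a(1,a,b)$, we obtain
\begin{equation}\label{equation:t}
w_{(1,1,t)}(\Delta)>1+t.
\end{equation}

We will use three hyperplane sections $T$, $R$ and $S$ through $p$. None of them equals $D$, since $k\geq2$.

Let $T$ be the tangent hyperplane section at $p$, and let $R$ be a general hyperplane section through $p$. Then $R$ is smooth, $D|_R$ is reduced, $D\cap T\cap R$ is finite, and $y,z$ are local coordinates on $R$. For rational $s\geq1$, inequality~\eqref{equation:intersection} on $R$ gives
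\begin{equation}\label{equation:R}
4\geq(\Delta|_R\cdot T|_R)_p\geq\frac1s\,w_{(1,1,s)}(\Delta)\,w_{(1,s)}(T|_R).
\end{equation}
For $s=1$ this shows that $\mult_p\Delta\leq2$. Hence $b\geq2$ by \eqref{equation:Kawakita}.

Let $\Pi\subset\PP^4$ be the plane tangent at $p$ to the surface germ $z=0$, and let $\Gamma=\Pi\cap X$. This is a plane quartic, possibly reducible or non-reduced. Let $S$ be the section of $X$ by a general hyperplane containing $\Pi$, so that $\Gamma=T|_S$. The normal surface $S$ is smooth at $p$ and at the finitely many points where two components of $\Gamma$ meet, because only one hyperplane is tangent to $X$ at a given point. Near $p$ it is given by $z=g(x,y)$, where $g$ has order at least $2$. We use $x,y$ as local coordinates on $S$. Then
\begin{equation}\label{equation:S}
w_{(1,\beta,2)}(\Delta)\leq w_{(1,\beta)}(\Delta|_S)\qquad\text{for }\beta\geq1.
\end{equation}
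A local equation of $T$ can be written as
\begin{equation}\label{equation:T}
(z-g(x,y))\,u(x,y,z)+\gamma(x,y),
\end{equation}
where $\gamma$ is a local equation of $\Gamma$ on $S$. Since $T$ is singular at $p$, we have $u(p)=0$, and the number $\mu=\mult_p\Gamma$ is $2$, $3$ or $4$.

\medskip
\textbf{Claim 1.} We can write
\[\Delta|_S=\lambda\Gamma+(1-\lambda)(B+\Omega),\qquad 0\leq\lambda\leq1,\]
where $B$ and $\Omega$ are effective, $B$ is supported on $\Gamma$ and has degree $e\leq1$, and $\Omega$ has degree $4-e$ and has no component in common with $\Gamma$.
\medskip

Let $\lambda$ be the largest number such that $\Delta|_S-\lambda\Gamma$ is effective. If $\lambda=1$, then $\Delta|_S=\Gamma$, and we take $B=0$ and a general hyperplane section for $\Omega$. Otherwise $\frac{1}{1-\lambda}(\Delta|_S-\lambda\Gamma)$ is an effective $\QQ$-Cartier divisor, $\QQ$-linearly equivalent to $H|_S$, whose support misses some component $C_0$ of $\Gamma$. Write it as $B+\Omega$, where $B$ is the part supported on $\Gamma$.

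Any other component $C_i$ of $\Gamma$ meets $C_0$ only at smooth points of $S$. The scheme $C_i\cap C_0$ has length $\deg C_i\cdot\deg C_0$ by B\'ezout's theorem in $\Pi$. Therefore
\[\deg C_0=(B+\Omega)\cdot C_0\geq e\deg C_0,\]
which proves the claim.

\medskip
\textbf{Claim 2.} The following estimates hold for rational $\beta$ and $s$ in $[1,2]$.
\begin{itemize}
\item If $\mu=2$, then $w_{(1,\beta,2)}(\Delta)\leq\beta+\frac{3\beta}{1+\beta}$.
\item If $\mu\geq3$, then $w_{(1,1,s)}(\Delta)\leq\frac{4s}{1+s}$.
\end{itemize}
\medskip

If $\mu\geq3$, then \eqref{equation:T} gives $w_{(1,s)}(T|_R)\geq\min\{1+s,3\}=1+s$, and we apply \eqref{equation:R}.

Let $\mu=2$ and write $w=w_{(1,\beta)}$ on $S$. For every curve $C$ on $S$ we have
\[\mult_pC\leq w(C)\leq\beta\mult_pC\leq\beta\deg C.\]
In particular, $w(\Gamma)\leq2\beta\leq\beta+\frac{3\beta}{1+\beta}$. By \eqref{equation:S} and Claim~1, it remains to prove the same bound for $B+\Omega$. Since $\Omega\cdot\Gamma=4-e$, inequality~\eqref{equation:intersection} gives
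\[w(\Omega)\leq\frac{\beta(4-e)}{w(\Gamma)}.\]
If the monomial $x^2$ does not occur in $\gamma$, then $w(\Gamma)\geq1+\beta$, and
\[w(B+\Omega)\leq\beta e+\frac{\beta(4-e)}{1+\beta}\leq\beta+\frac{3\beta}{1+\beta}.\]
If $x^2$ occurs in $\gamma$, then $w(\Gamma)=2=\mult_p\Gamma$. This forces $w(C)=\mult_pC$ for each component $C$ of $\Gamma$. Hence $w(B)\leq e$, and
\[w(B+\Omega)\leq e+\frac{\beta(4-e)}{2}\leq1+\frac{3\beta}{2}\leq\beta+\frac{3\beta}{1+\beta}.\]
The last inequality is equivalent to $(\beta-1)(\beta-2)\leq0$.

\medskip
\textbf{Claim 3.} We have $t>3$.
\medskip

Suppose first that $t\leq2$. If $\mu\geq3$, then Claim~2 gives
\[w_{(1,1,t)}(\Delta)\leq\frac{4t}{1+t}\leq1+t,\]
contrary to \eqref{equation:t}. If $\mu=2$, put $\beta=\frac2t$. As $b\geq2$, each entry of $(1,\beta,2)$ is at least the corresponding entry of $\frac2b(1,a,b)$. Then \eqref{equation:Kawakita} gives
\[w_{(1,\beta,2)}(\Delta)>\beta+2\geq\beta+\frac{3\beta}{1+\beta},\]
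contrary to Claim~2. Thus $t>2$.

Put $\nu=w_{(1,1,2)}(\Delta)$. Claim~2 with $\beta=1$ and $s=2$ shows that
\begin{equation}\label{equation:nu}
\nu\leq\tfrac52\ \text{ if }\mu=2,\qquad\qquad\nu\leq\tfrac83\ \text{ if }\mu\geq3.
\end{equation}
On the other hand, $\nu\geq\frac2tw_{(1,1,t)}(\Delta)>2+\frac2t$. Hence $t>3$.

\medskip
We now derive a contradiction for each value of $k$.

\medskip
\emph{Case 1. $k\geq4$.}
\medskip

By \eqref{equation:t}, we have $w_{(1,t)}(D|_R)>k(1+t)$. For $0\leq l\leq k-1$ and $1\leq i\leq k+3l$, the point $(i,j)=(i,k-l)$ satisfies $i+tj\leq k(1+t)$ by Claim~3. Lemma~\ref{lemma:count} then gives
\[k^2+\frac{3k(k-1)}{2}\leq2k^2+1.\]
This means $k(k-3)\leq2$, which is false.

\medskip
\emph{Case 2. $k=2$ or $3$.}
\medskip

Consider a monomial in a local equation of $D$, of degree $i$ in $x,y$ and of degree $j$ in $z$. It satisfies $i+tj>k(1+t)$. If $j\leq k$, then $i>k+3(k-j)$, so that
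\[i+2j\geq3k+1>2k+2,\qquad i+j\geq 2k+1.\]
If $j\geq k+1$, then $i+2j\geq2k+2$, with equality only for $z^{k+1}$. Consequently $\nu\geq2+\frac2k$. In view of \eqref{equation:nu}, we must have
\[k=3,\qquad\nu=\tfrac83,\qquad\mu\geq3.\]
Moreover, a local equation of $D$ is $z^4$ plus terms of degree at least $5$.

Now \eqref{equation:R} with $s=2$ is a chain of equalities. Hence
\[w_{(1,2)}(T|_R)=3,\qquad D\cap T\cap R=\{p\}.\]
Since $R$ is a general hyperplane section through $p$, the second equality shows that $D\cap T$ is a union of lines through $p$.

By \eqref{equation:S}, we have $\mult_p(\Delta|_S)\geq\frac83$. In the notation of Claim~1, however,
\[\mult_p(B+\Omega)\leq e+\frac{4-e}{3}\leq2.\]
Thus $\lambda>0$, and the support of $\Gamma$ lies in $D\cap T$. It follows that $\Gamma$ consists of lines through $p$. In particular, $\mu=4$ and $\Gamma\cap R=\{p\}$.

Restrict \eqref{equation:T} to $R$. With respect to the weights $(1,2)$, the series $z-g$ has order at least $2$ and $\gamma$ has order at least $4$. Since $w_{(1,2)}(T|_R)=3$, the linear part $u_1$ of $u|_R$ involves $y$. The quadratic part of \eqref{equation:T} on $R$ is $zu_1$, so the plane quartic $C=T\cap R$ has a node at $p$. By Bertini's theorem it has no other singular point, since $T$ has isolated singularities. A plane quartic whose only singularity is one node is irreducible, and its normalization has genus $2$.

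Let $P_1$ and $P_2$ be the points of the normalization over $p$, where $P_1$ belongs to the branch transversal to $z=0$. Let $G$ be a cubic form that cuts out $D$, and let $L$ be a linear form that cuts out $S$. On $C$, both forms vanish only at $p$. Their orders at $P_1$ are $4$ and $1$, respectively. So the rational function $G/L^3$ has divisor $P_1-P_2$. This is impossible on a curve of genus~$2$.
\end{proof}

Theorem~\ref{theorem:quartic} and Lemma~\ref{lemma:hyperplane} give the criterion in the second statement of the Main Theorem. The rest of that statement is the following lemma.

\begin{lemma}\label{lemma:general-quartic}
The smooth quartic threefolds that have a hyperplane section with a non-Du Val singular point form a set of codimension at least $2$.
\end{lemma}
\begin{proof}
This is a dimension count, carried out in the Appendix.
\end{proof}

\begin{remark}
The coefficient $\frac1k$ in Theorem~\ref{theorem:quartic} cannot be replaced by $\frac ck$ with $c>1$. Let $X$ have affine equation $q_1+q_2+q_4=0$, where $q_i$ is a general form of degree $i$. The quadric $q_1+q_2=0$ cuts out a prime divisor $D$ of multiplicity $4$ at the origin. The exceptional divisor of the blow-up of this point has discrepancy $0$ with respect to $(X,\frac12D)$.
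\end{remark}

\section{Quintic fourfolds}

This section proves the last statement of the Main Theorem. Let $X\subset\PP^5$ be a smooth quintic. In affine coordinates centered at a point $p\in X$, it has an equation
\[f=q_1+q_2+q_3+q_4+q_5,\]
where $q_i$ is a form of degree $i$. A bar denotes the restriction of a form to the $4$-dimensional space $T_pX=\{q_1=0\}$.

\begin{definition}\label{definition:regular}
We call $X$ \emph{admissible} if at each point there are affine coordinates in which the following hold.
\begin{enumerate}
\item The form $\bar q_2$ has rank at least $2$.
\item The forms $\bar q_2,\bar q_3,\bar q_4$ are a regular sequence.
\item For $k=2,3$, there is no identity
\[U_0\bar q_{k+1}+U_1\bar q_k+\cdots+U_{k-1}\bar q_2=\ell^{k+1}\]
on $T_pX$ in which $\ell$ is a linear form (possibly zero), $U_i$ is a form of degree $i$, and $U_0,\ldots,U_{k-2}$ are not all zero.
\end{enumerate}
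\end{definition}

\begin{lemma}\label{lemma:general-quintic}
A general quintic fourfold is admissible.
\end{lemma}
\begin{proof}
This is also verified in the Appendix.
\end{proof}

\begin{lemma}\label{lemma:multiplicity}
Let $X$ be admissible, let $D\in|kH|$ be a prime divisor with $k\geq2$, and let $p\in X$.
\begin{enumerate}
\item We have $\mult_pD\leq2k$.
\item If $k\leq3$ and $\mult_pD>k$, then $\mult_pD=k+1$, and the tangent cone of $D$ at $p$ is not defined by a power of a linear form.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $T$ be the tangent hyperplane section at $p$. For $i=2,3,4$, the polynomial $f_i=q_2+\cdots+q_i$ vanishes on $T$ to order at least $i+1$ at $p$. By condition~(2), the common zero set of these polynomials on the affine part of $T$ has dimension at most $1$. Let $Y$ be a component of the surface $D\cap T$ through $p$. Some $f_i$ does not vanish identically on $Y$. It cuts out on $Y$ a cycle of degree $i\deg Y$ and of multiplicity at least $(i+1)\mult_pY$. Hence $\mult_pY\leq\frac45\deg Y$. Summing over the components, we get
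\[2\mult_pD\leq\mult_p(D\cdot T)\leq\tfrac45\cdot5k.\]

For the second statement, let $G$ be a polynomial of degree at most $k$ that defines $D$. Since $\mult_pD>k$, there is a polynomial $U=U_0+\cdots+U_{k-1}$, with $U_i$ homogeneous of degree $i$, such that $G-fU$ has order at least $k+1$. Then $G=\sum_{i+j\leq k}U_iq_j$. If $\bar U_0,\ldots,\bar U_{k-2}$ were all zero, then $q_1$ would divide $G$, and $D$ would contain $T$. So they are not all zero. The term of degree $k+1$ of $fU-G$ restricts on $T_pX$ to
\[\bar U_0\bar q_{k+1}+\cdots+\bar U_{k-1}\bar q_2.\]
By condition~(3), this form is neither zero nor a power of a linear form. Since $fU-G=-G$ on $X$, it defines the tangent cone of $D$.
\end{proof}

The log canonical threshold of a plane curve can be read from its Newton polygon in suitable coordinates, an observation that goes back to Varchenko (\cite{Va76}). We need a variant that is twisted by the maximal ideal.

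\begin{lemma}\label{lemma:monomial}
Let $\Delta$ be an effective $\QQ$-divisor on a smooth surface $S$ with $\mult_p\Delta\leq2$. Suppose that
\[v(\Delta)>A(v)+v(\mm_p)\]
for some divisorial valuation $v$ centered at $p$. Then $w_{(1,t)}(\Delta)>2+t$ for some local coordinates at $p$ and some rational $t\geq1$.
\end{lemma}
\begin{proof}
Put $\phi(v)=A(v)+v(\mm_p)-v(\Delta)$. Suppose that the conclusion fails. Then $\phi\geq0$ on every divisorial valuation centered at $p$ that is monomial in some coordinates.

Let $p_1=p,p_2,\ldots,p_n$ be the points blown up successively to extract $v$. Let $E_i\subset S_i$ be the exceptional curve of the $i$-th blow-up, and let $m_i$ be the multiplicity at $p_i$ of the proper transform of $\Delta$. Thus $2\geq m_1\geq m_2\geq\cdots$. Call $p_i$ a satellite if it lies on two exceptional curves, and free otherwise. An initial string of free points lies on the proper transforms of a smooth curve germ. Such a string followed only by satellites is therefore a sequence of toric blow-ups in suitable coordinates. Since $v$ is not monomial, there is a smallest $r$ such that $p_r$ is a satellite and $p_{r+1}$ is free. The valuation $\ord_{E_r}$ is then monomial.

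The point $p_r$ lies on the proper transform of some $E_j$ with $j<r-1$. The proximity inequality gives $m_j\geq m_{j+1}+m_r\geq2m_r$, so $m_r\leq1$. Let $\Delta_r$ be the proper transform of $\Delta$ on $S_r$. Since $\Delta_r\cdot E_r=m_r\leq1$, the pair $(S_r,E_r+\Delta_r)$ is log canonical near $E_r$ by inversion of adjunction. As $E_r$ is the only exceptional curve through $p_{r+1}$, we obtain
\[\phi(v)=A_{S_r}(v)-v(E_r+\Delta_r)+\phi(\ord_{E_r})\,v(E_r)\geq0.\]
This contradicts the assumption.
\end{proof}

\begin{theorem}\label{theorem:quintic}
An admissible quintic fourfold $X$ is divisorially canonical.
\end{theorem}

\begin{proof}
By condition~(1), the singular points of a hyperplane section of $X$ are isolated compound Du Val points of type $A$. They are canonical, so Lemma~\ref{lemma:hyperplane} takes care of the hyperplane sections.

Let $D\in|kH|$ be a prime divisor with $k\geq2$, and put $\Delta=\frac1kD$. Suppose that $(X,\Delta)$ is not canonical. By Lemma~\ref{lemma:curves}, some divisor of negative discrepancy is centered at a point $p$. Let $V$ be a general hyperplane section through $p$. It is a smooth quintic threefold, $D|_V$ is reduced, and $\mult_p(D|_V)=\mult_pD$. By condition~(2), only finitely many lines on $X$ pass through $p$, so $V$ contains none of them.

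The pair $(X,V+\Delta)$ is not log canonical at $p$. By inversion of adjunction, neither is $(V,\Delta|_V)$. By Lemma~\ref{lemma:curves} applied to $V$, there is a prime divisor $E$ over $V$ with center $p$ such that $v=\ord_E$ satisfies
\begin{equation}\label{equation:nonlc}
v(\Delta|_V)>A(v).
\end{equation}

\medskip
\emph{Case 1. $k=2$ or $3$.}
\medskip

Let $R$ be a general hyperplane section of $V$ through $p$. By inversion of adjunction, $(R,\Delta|_R)$ is not log canonical at $p$. We have $\mult_pD>k$, so Lemma~\ref{lemma:multiplicity}(2) applies. Since $T_pR$ is a general plane in $T_pX$, the tangent cone of $D|_R$ is a binary form of degree $k+1$ whose roots have multiplicity at most $k$.

Blow up $p$ on $R$, and let $F$ be the exceptional curve. The log pull-back of $\Delta|_R$ is $\widetilde\Delta+\frac1kF$, where $\widetilde\Delta$ is the proper transform. All local intersection numbers of $\widetilde\Delta$ with $F$ are at most $1$. By inversion of adjunction, even $\widetilde\Delta+F$ is log canonical along $F$. This is a contradiction.

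\medskip
\emph{Case 2. $k\geq4$.}
\medskip

Let $Z\subset\PP(T_pV)$ be the center of $v$ on the blow-up of $V$ at $p$, and choose a point $\xi\in Z$. Let $S$ be a general hyperplane section of $V$ that passes through $p$ and is tangent to the direction $\xi$.

The line through $p$ in the direction $\xi$ is not contained in $V$. So these hyperplane sections have a finite base locus, and a general one is smooth at the base points. By Bertini's theorem, $S$ is a smooth quintic surface and $D|_S$ is reduced. A general line through $\xi$ in $\PP(T_pV)$ is not contained in the projectivized tangent cone of $D|_V$. Hence, by Lemma~\ref{lemma:multiplicity}(1),
\[\mult_p(\Delta|_S)=\mult_p\Delta\leq2.\]

\medskip
\textbf{Claim.} The stalk at $p$ of $\JJ(S,\Delta|_S)$ does not contain the maximal ideal.
\medskip

Let $\pi\colon V'\to V$ be a log resolution of $(V,S+\Delta|_V)$ on which $E$ appears, and let $S'$ be the proper transform of $S$. Consider the adjoint ideal
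\[\mathcal{I}=\pi_*\OO_{V'}\big(K_{V'/V}-\lfloor\pi^*(\Delta|_V)\rfloor-\pi^*S+S'\big)\subset\OO_V.\]
By local vanishing, restriction to $S$ maps $\mathcal{I}$ onto $\JJ(S,\Delta|_S)$ (see \cite[Theorem~9.5.1]{La04} and its proof). By \eqref{equation:nonlc}, every $g\in\mathcal{I}_p$ satisfies
\[v(g)\geq v(S)+\lfloor v(\Delta|_V)\rfloor-(A(v)-1)>v(S)\geq v(\mm_{V,p}).\]
Therefore $g$ vanishes at $p$ and its linear part vanishes on $Z$. In particular, the linear part of every element of $\JJ(S,\Delta|_S)_p$ vanishes in the direction $\xi$, which is tangent to $S$. This proves the claim.

\medskip
The coefficients of $\Delta|_S$ are less than $1$. So the Claim provides a divisorial valuation $v'$ on $S$, centered at $p$, with $v'(\Delta|_S)\geq A(v')+v'(\mm_{S,p})$. Since \eqref{equation:nonlc} is strict, the same argument applies to $c\Delta$ for a rational number $c<1$ close to $1$. We may therefore assume that
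\[v'(\Delta|_S)>A(v')+v'(\mm_{S,p}).\]
By Lemma~\ref{lemma:monomial}, there are local coordinates on $S$ and a rational $t\geq1$ such that
\[w_{(1,t)}(D|_S)>k(2+t).\]

We count the points $(i,j)\in\mathbb{Z}^2_{>0}$ with $i+tj\leq k(2+t)$. The row $j=k$ has $2k$ of them. For $1\leq l\leq k-1$, the rows $j=k-l$ and $j=k+l$ together have at least
\[\lfloor2k+tl\rfloor+\lfloor2k-tl\rfloor\geq4k-1\]
of them. Lemma~\ref{lemma:count} now gives
\[2k+(k-1)(4k-1)\leq1+\frac{5k(k+1)}{2}.\]
This means $3k\leq11$, which is false.
\end{proof}

Lemma~\ref{lemma:general-quintic} and Theorem~\ref{theorem:quintic} complete the proof of the Main Theorem.

\section*{Appendix}

Here we prove Lemmas~\ref{lemma:general-quartic} and~\ref{lemma:general-quintic}. Consider the pairs $(X,p)$, where $X$ is a smooth $n$-dimensional hypersurface of degree $n+1$ and $p$ is a point of $X$ in one of the standard affine charts. Expand the equation of $X$ at $p$ as $q_1+q_2+\cdots$. For fixed $p$ and $q_1$, the restrictions $\bar q_2,\bar q_3,\ldots$ to $q_1=0$ vary freely among forms in $n$ variables. So a condition of codimension $c$ on these forms is met at some point of $X$ only for a set of hypersurfaces of codimension at least $c-n$.

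\begin{proof}[Proof of Lemma~\ref{lemma:general-quartic}]
The same conditions are counted in \cite{CPW14}. A hyperplane section that is singular at $p$ has the local equation $\bar q_2+\bar q_3+\bar q_4=0$ in three variables, and the singularity is isolated. It is of type $A$ if $\bar q_2$ has rank at least $2$. It is of type $D$ if $\bar q_2=\ell^2\neq0$ and the binary cubic $\bar q_3|_{\ell=0}$ is neither zero nor a cube. Two possibilities remain. The first is $\bar q_2=0$, which has codimension $6$. The second is that $\bar q_2$ has rank $1$ and the binary cubic is zero or a cube, which has codimension $3+2=5$. Since $n=3$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:general-quintic}]
Condition~(2) holds at every point of a general quintic by \cite[Proposition~1]{Pu98}. It suffices to show that each of the other conditions fails in codimension at least $5$. The spaces of forms of degree $1,2,3,4$ in four variables have dimensions $4,10,20,35$.

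Condition~(1) fails in codimension $10-4=6$. So we may fix $\bar q_2\neq0$ and consider an identity as in condition~(3).

If $k=2$, we may scale it so that $U_0=1$. Then $\bar q_3=\ell^3-U_1\bar q_2$ lies in a set of dimension at most $4+4$, which has codimension at least $12$.

If $k=3$ and $U_0\neq0$, we again take $U_0=1$. For fixed $\bar q_3$, the form $\bar q_4$ lies in a set of dimension at most $4+4+10$, which has codimension at least $17$.

If $k=3$ and $U_0=0$, then $U_1\neq0$ and $U_1\bar q_3+U_2\bar q_2=\ell^4$. After scaling, $U_1$ depends on $3$ parameters. If $U_1$ does not divide $\bar q_2$, then $U_1$ and $\ell$ determine $U_2$ modulo $U_1$. In that case $\bar q_3$ depends on at most $3+4+4=11$ parameters. If $U_1$ divides $\bar q_2$, then there are at most two choices for $U_1$, and $\bar q_3$ depends on at most $10+4=14$ parameters. In both cases the codimension is at least $6$.
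\end{proof}

\end{document}
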